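\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\laff}{\lambda^{\mathrm{aff}}}
\newcommand{\lmon}{\lambda^{\mathrm{mon}}}
\newcommand{\lmech}{\lambda^{\mathrm{mech}}}

\title{\textbf{Beyond Affine Pay: Optimal Contracts and Mechanisms for Noisy Experimentation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm pays an engineer only for features that pass a noisy test. The engineer is privately informed about quality, and his liability is limited. \citet{llsz} find the largest fraction of first-best surplus that an affine contract can guarantee the firm. We remove the affine restriction. For all parameter values and any smooth log-concave launch probability, we determine the optimal guarantee over all monotone contracts, and over all menus of lotteries over such contracts. Neither value depends on the liability cap. Both are always positive, and they can be arbitrarily close to one when no affine contract has a positive guarantee. Deterministic menus never help, and we identify exactly when lotteries do. When the engineer privately knows an entire quality distribution, the cap matters again: we find the exact profitability threshold below which no mechanism has a positive guarantee, and an optimal monotone contract at every threshold from there on.
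\end{abstract}

\section{Introduction}

Firms that screen product changes with A/B tests usually let engineers decide what to test, and reward them for what is launched. A worthless or harmful feature sometimes passes the test, so a reward that elicits good experiments may elicit bad ones as well. The firm could respond by fining harmful launches, but it can fine an employee only so much.

\citet{llsz}, henceforth LLSZ, model this problem and score a contract by the fraction of first-best surplus that it secures for the principal, whatever the agent knows. Their main results, Theorems~1 and~2, identify the best \emph{affine} contract, which pays a launch bonus and a share of long-run value subject to a liability cap. The answer depends on the feature's default quality. When the default is optimistic, the cap is decisive, and under a tight cap no affine contract has a positive guarantee. LLSZ support the affine restriction with two numerical examples in which general monotone contracts do little or no better. This leaves open what the principal can guarantee when she may choose any pay schedule, screen the agent with a menu, or randomize.

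We answer this question completely for their baseline model. There are four findings.

First, under a pessimistic default, a launch bonus plus a call option on long-run value is optimal among all monotone contracts (Theorem~\ref{thm:pess}). The guarantee has a closed form. The option is needed exactly when the default quality lies above the efficient cutoff.

Second, under an optimistic default, the liability cap has no effect on the optimal guarantee (Theorem~\ref{thm:opt}). For every positive cap, a convex piecewise linear contract guarantees more than proportional sharing would with unlimited liability. The tight-cap impossibility is thus caused by the affine form, and the loss from that form can approach the entire surplus (Corollary~\ref{cor:affine}).

Third, we find the optimal guarantee over all mechanisms (Theorem~\ref{thm:mech}). Asking the agent for a report is never useful. Randomizing is useful on an explicit set of parameters, where a single lottery over simple bonuses comes arbitrarily close to the optimum. In LLSZ's own optimistic example, the optimal guarantee is $0\%$ for affine contracts, $33.6\%$ for monotone contracts, and $60.1\%$ for mechanisms.

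Fourth, we solve the monotone contracting problem under distributional uncertainty (Theorem~\ref{thm:dist}). LLSZ show that a positive guarantee exists for experiments above a sufficiently high profitability threshold. We give the smallest such threshold, show that no mechanism lowers it, and compute the optimal guarantee of a monotone contract at every threshold.

Section~\ref{sec:lit} discusses earlier work, and Section~\ref{sec:model} sets up the model. Sections~\ref{sec:main} and~\ref{sec:dist} state the results, Section~\ref{sec:num} evaluates them numerically, and Section~\ref{sec:conc} concludes. The proofs are in Appendix~\ref{app:proofs}.

\section{Related Literature}\label{sec:lit}

\subsection{Contract Theory}

The model, the guarantee criterion, the distinction between pessimistic and optimistic defaults, and the function $H$ below are due to LLSZ. Their Appendix~C introduces monotone contracts and computes two pessimistic examples. In one, the pure bonus stays optimal. In the other, moving pay from the cutoff toward the default quality gives a small gain. Theorem~\ref{thm:pess} proves both patterns in general. We know of no earlier analytical solution of this model beyond the affine class.

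Monotonicity is a standard companion to limited liability. In \citet{innes}, the two together make the agent's claim a call option, which provides effort incentives. Here the option limits information rent. Worst-case analysis favors linear contracts in \citet{chassang} and \citet{carroll}. Ratio guarantees are studied by \citet{chassang} for contracts, by \citet{hjl} for auctions, and by \citet{bhm} for procurement.

Randomization is known to improve worst-case performance in contracting \citep{kambhampati,pengtang}. Our lottery equalizes performance over an interval of types, an idea taken from robust pricing \citep{bs,em}, and our lower bound on rents adapts the envelope argument of \citet{myerson}. The use of rare extreme outcomes to discipline a nonlinear contract has precedents in \citet{bgs} and in LLSZ's proof of their Theorem~4.

\subsection{A/B Tests}

\citet{bates} and \citet{shi} design testing protocols and menus for agents who choose whether to run a trial. \citet{kessler} and \citet{smz} show that rewarding estimated effects encourages product teams to exploit noise, and they study shrinkage and sample splitting as remedies. These papers change how evidence is collected or scored. We hold the test fixed and optimize pay.

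\section{Model and Assumptions}\label{sec:model}

\subsection{Baseline Model}

A feature has a commonly known default quality $\theta_0$ with probability $1-p$, and an alternative quality $t\in\R$ with probability $p\in(0,1)$. Only the agent knows $t$, his \emph{type}. He may run an experiment, which costs him $c>0$ and costs the principal $\kappa>0$. Let $K=c+\kappa$. Both parties are risk neutral, and both get zero if there is no experiment.

A tested feature of quality $\theta$ is launched with probability $q(\theta)\in(0,1)$. We assume that $q$ is continuously differentiable and log-concave, with $q'>0$. LLSZ treat the Gaussian case $q(\theta)=\Phi((\theta-\Delta)/s)$. Write $q_0=q(\theta_0)$ and
\[
g(\theta)=\theta q(\theta),\quad H(\theta)=\theta+\frac{q(\theta)}{q'(\theta)},\quad J(\theta)=\frac{q(\theta)^2}{q'(\theta)},\quad Q(t)=pq(t)+(1-p)q_0 .
\]
By log-concavity, $H$ and $J$ are strictly increasing. Also $q(\theta)\le q(0)e^{\theta/H(0)}$, so $q$ and $g$ vanish at $-\infty$. We use the identities
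\begin{equation}\label{eq:id}
g'=q'H,\qquad qH=g+J,\qquad (1/q)'=-1/J .
\end{equation}
The last shows that $1/q$ is strictly convex.

A \emph{monotone contract} is a nondecreasing function $w:\R\to[-r,\infty)$, where $r>0$ is the liability cap. It pays $w(\theta)$ when a feature of quality $\theta$ is launched, and nothing otherwise. The affine contracts of LLSZ are $w(\theta)=\beta+\max\{\alpha\theta,-r\}$ with $\alpha,\beta\ge0$. An experiment gives type $t$ the payoff
\[
V_A(t;w)=pq(t)w(t)+(1-p)q_0w(\theta_0)-c,
\]
and he runs it if and only if $V_A(t;w)\ge0$.

\subsection{Socially Efficient Experimentation}

Let $G=(K-(1-p)g(\theta_0))/p$. The total surplus from an experiment satisfies
\begin{equation}\label{eq:VS}
V_S(t)=p\,(g(t)-G),\qquad V_S'=Q'H,\qquad V_S(\theta_0)=\frac{p}{1-p}(K-G).
\end{equation}
The default is \emph{pessimistic} if $G\ge0$. Then $V_S(t)$ has the sign of $t-\theta_s$, where $\theta_s\ge0$ solves $g(\theta_s)=G$. A pessimistic default is \emph{low} if $\theta_0\le\theta_s$ and \emph{high} if $\theta_0>\theta_s$. The default is \emph{optimistic} if $G<0$. Then $\theta_0>0$, and $V_S(t)>0$ both for $t\ge0$ and for all sufficiently negative $t$. LLSZ assume that $\min V_S<0$. We do not need this assumption.

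\subsection{Mechanisms and Uniform Profit Guarantees}

A \emph{mechanism} is a menu of lotteries over monotone contracts, with finite expected payments, together with an optimal choice from the menu for each type. The agent picks a lottery, sees the contract drawn, and then decides whether to experiment. The mechanism is \emph{deterministic} if every lottery is degenerate. If type $t$ experiments with probability $x(t)$ and has expected payoff $u(t)$, the principal earns $U_P(t)=x(t)V_S(t)-u(t)$.

\begin{definition}[Uniform profit guarantee]
A mechanism provides the guarantee $\lambda\in[0,1]$ if $U_P(t)\ge\lambda V_S(t)^+$ for all $t\in\R$, where $z^+=\max\{z,0\}$. The suprema of the guarantees provided by affine contracts, monotone contracts, and mechanisms are $\laff$, $\lmon$, and $\lmech$.
\end{definition}

\paragraph{The affine benchmark.} For comparison only, we use the following parts of LLSZ's Theorems~1 and~2, which assume Gaussian noise and $\min V_S<0$. Under a low default, $\laff=1-c/(Q(\theta_s)H(\theta_s))$. Under a high default, $\laff$ is the larger of this number and $\kappa/K$. Under an optimistic default, $\laff$ is attained, and there is $\underline r>0$ such that $\laff=0$ for $r\le\underline r$. The number $\kappa/K$ is what proportional sharing, $w(\theta)=c\theta/K$, would guarantee without a cap.

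\paragraph{The role of monotonicity.} Without monotonicity the problem is trivial. Pay nothing at qualities with $V_S(\theta)<0$. At all other qualities pay $c/q(\theta)$ if $V_S(\theta_0)\ge0$, and $c/(pq(\theta))$ if $V_S(\theta_0)<0$. Then $V_A=0$ where $V_S\ge0$ and $V_A<0$ elsewhere, so the guarantee is one. Such a schedule rewards the agent for degrading his own feature.

\section{Robust Optimal Contracts}\label{sec:main}

\subsection{Pessimistic Default: A Bonus Plus an Option}

Types just above $\theta_s$ must experiment and earn almost no rent. Their cost can be covered by pay at the cutoff quality or by pay at the default quality. The first gives rent to nearby types, who launch more often. The second gives rent to type $\theta_0$, who collects it in both states. The optimal contract balances the two.

\begin{theorem}[Monotone contracts under a pessimistic default]\label{thm:pess}
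Suppose $G\ge0$. For every $r>0$ we have $\lmon=1-\rho>\kappa/K$, with $\rho$ as follows, and no deterministic mechanism does better.
\begin{enumerate}
\item Under a low default, $\rho=c/(Q(\theta_s)H(\theta_s))$, and the pure bonus $w^*\equiv\rho H(\theta_s)$ is optimal.
\item Under a high default, $\rho=c/(K+J(\theta_s))$, and an optimal contract is
\[
w^*(\theta)=\rho H(\theta_s)+\rho\left(1-\frac{J(\theta_s)}{J(\theta_0)}\right)(\theta-k)^+,
\]
where the strike $k\in(\theta_s,\theta_0)$ is determined by $w^*(\theta_0)=\rho\,(\theta_0+J(\theta_s)/q_0)$.
\end{enumerate}
\end{theorem}

\subsection{Optimistic Default: Irrelevance of the Liability Cap}

Now very negative types must experiment. Their alternative feature is almost never launched, so pay at the default quality must be at least
\[
\bar\beta=\frac{c}{(1-p)q_0}.
\]
An option that pays exactly $\bar\beta$ at $\theta_0$, and nothing at low qualities, leaves all low types indifferent. An arbitrarily small stake in launched value then separates the efficient types from the inefficient ones. For this stake we use LLSZ's proportional sharing with a floor,
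\begin{equation}\label{eq:wcirc}
w^\circ(\theta)=\frac cK\max\{\theta,\ell\},
\end{equation}
where $\ell<0$ is chosen so that $g\ge G/2$ on $(-\infty,\ell]$. (When $G\ge0$, we take any $\ell<0$.)

\begin{theorem}[Monotone contracts under an optimistic default]\label{thm:opt}
Suppose $G<0$. Let $t_0$ minimize the strictly convex function $\psi(t)=t-G/q(t)$ on $[\theta_0,\infty)$, and let
\[
\rho=\frac{\bar\beta}{\psi(t_0)},\qquad w^*(\theta)=\rho\,\bigl(\psi(t_0)+\psi'(t_0)(\theta-t_0)\bigr)^+ .
\]
For every $r>0$ we have $\lmon=1-\rho>\kappa/K$, and no deterministic mechanism does better.
\begin{enumerate}
\item If $\min V_S<0$, then $t_0=\theta_0$ and
\[
\lmon=1-\frac{c}{K-G}.
\]
No monotone contract attains this value, but $(1-\varepsilon)w^*+\varepsilon w^\circ$ provides the guarantee $\lmon-2\varepsilon$ for all small $\varepsilon>0$.
\item If $\min V_S\ge0$, then $w^*$ is optimal.
\end{enumerate}
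\end{theorem}

The contracts in Theorems~\ref{thm:pess} and~\ref{thm:opt} are continuous, convex, and piecewise linear, with slopes below one. The values are therefore unchanged if the principal's claim $\theta-w(\theta)$ must also be nondecreasing, as in \citet{innes}. The bound $\lmon>\kappa/K$ also shows that the guarantee tends to one with the agent's cost share tending to zero, uniformly over all caps. LLSZ's Theorem~3 gives this for affine contracts only when $r>\underline r$.

\begin{corollary}[The cost of the affine restriction]\label{cor:affine}
Suppose that the noise is Gaussian and $\min V_S<0$. Then $\laff=\lmon$ if and only if the default is low. The supremum of $\lmon-\laff$ over all such instances is one.
\end{corollary}

\subsection{Menus and Lotteries}

A contract generous enough for the marginal types creates rent for every type above $\theta_0$. Offering it only with some probability reduces that rent, at the price of losing some marginal experiments. The next theorem determines when this pays and by how much.

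Under a high or optimistic default, $V_S>0$ on $[\theta_0,\infty)$. Let $R=QH-V_S$, and let $m$ be the solution on that interval of the linear equation
\begin{equation}\label{eq:ode}
m'=\frac{Q'}{QV_S}\bigl(c(1+m)-mR\bigr),\qquad m(\theta_0)=\frac{c}{K-G}.
\end{equation}
Let $T$ be the smallest $t\ge\theta_0$ with $m'(t)\le0$. The proof shows that $T$ is finite.

\begin{theorem}[Optimal guarantees over all mechanisms]\label{thm:mech}
Let $r>0$ be arbitrary.
\begin{enumerate}
\item If the default is low, or if it is high and $c\le G+J(\theta_s)$, then $\lmech=\lmon$.
\item In every other case,
\[
\lmech=\frac1{1+m(T)}>\lmon .
\]
If in addition $c\le G+J(\theta_0)$, then $T=\theta_0$ and $\lmech=1-c/(K-G+c)$.
\end{enumerate}
\end{theorem}

The value in part~2 is approached by one lottery, offered to every type. Each contract in it pays a flat bonus for launches of quality at least $\theta_0$. With probability $\lmech$ the bonus is $\bar\beta$, and the contract is perturbed toward $w^\circ$ to break ties. Otherwise the bonus is $c/Q(\tau)$, where $\Pr(\tau\le t)=m(t)/m(T)$ on $[\theta_0,T]$. When $T=\theta_0$, the lottery has only two contracts.

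Part~1 strengthens LLSZ's case for launch bonuses. A zero default is low, so the pure bonus that they recommend for it is optimal among all mechanisms.

\section{Profit Guarantees Under Distributional Uncertainty}\label{sec:dist}

Following LLSZ, now let the agent's type be any quality distribution $\mu$ with a finite mean and $\mu([0,\infty))\ge1-p$. Then
\[
V_S(\mu)=\int g\,d\mu-K,\qquad V_A(\mu;w)=\int qw\,d\mu-c .
\]
A mechanism provides the guarantee $\lambda$ \emph{at threshold} $\eta\ge0$ if $U_P(\mu)\ge0$ for every type, and $U_P(\mu)\ge\lambda V_S(\mu)$ whenever $V_S(\mu)\ge\eta$. LLSZ show that no affine contract has a positive guarantee at $\eta=0$. The proof of their Theorem~4 shows that some affine contract has one when $\eta>\overline\eta=p\sup_{\theta<0}(-g(\theta))$.

Define
\[
\eta^*=p\,\max_{\theta\le0}\frac{q(\theta)(-c\theta-rK)}{c+rq(\theta)},\qquad \Pi(b)=\max_{\theta\ge0}q(\theta)(b-\theta)\quad(b\ge0),
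\]
and let $b_\eta$ be the unique solution of $\Pi(b)-(1-p)q(0)b=\eta$.

\begin{theorem}[Exact threshold and optimal contract]\label{thm:dist}
We have $0<\eta^*<\overline\eta$.
\begin{enumerate}
\item If $\eta<\eta^*$, no mechanism provides a positive guarantee at threshold $\eta$.
\item If $\eta\ge\eta^*$, let $a=c/(K+\Pi(b_\eta))$. The monotone contract
\[
w_\eta(\theta)=\begin{cases}\max\{a\theta,-r\},&\theta<0,\\ a\max\{b_\eta,\ \theta+b_\eta q(0)/q(\theta)\},&\theta\ge0,\end{cases}
\]
provides the guarantee $1-a$ at threshold $\eta$, and no deterministic mechanism does better. If $\eta\le pJ(0)$, then $a=c/(K+\eta/p)$.
\end{enumerate}
\end{theorem}

Unlike the tight-cap impossibility in the baseline, the impossibility at $\eta=0$ thus holds for every mechanism. The optimal guarantee of a monotone contract jumps at $\eta^*$ from zero to more than $\kappa/K$. The cap determines where the jump occurs and has no further effect on this guarantee.

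\section{Numerical Illustration}\label{sec:num}

Table~\ref{tab:num} evaluates the formulas at the Gaussian parameters of LLSZ's Appendices~B and~C: $p=3/5$, $s=7/8$, $\Delta=1.96s$, $c=1/2$, and $\kappa=1/4$. For $\theta_0=1.8$ we have $\theta_s\approx1.499$ and $J(\theta_s)\approx0.3665$. Theorem~\ref{thm:pess} then gives $55.22\%$, which is the value that LLSZ obtain numerically. For $\theta_0=2.4$ we have $G\approx-0.0030$ and $J(\theta_0)\approx1.83$, so a lottery over two contracts suffices.

\begin{table}[ht]\centering
\begin{tabular}{lccc}\toprule
Default & $\laff$ & $\lmon$ & $\lmech$\\\midrule
$\theta_0=0$ (low) & $62.3\%$ & $62.3\%$ & $62.3\%$\\
$\theta_0=1.8$ (high) & $54.6\%$ & $55.2\%$ & $55.2\%$\\
$\theta_0=2.4$ (optimistic) & $0\%$ & $33.6\%$ & $60.1\%$\\\bottomrule
\end{tabular}
\caption{Optimal guarantees. The zero entry is from LLSZ's Appendix~B, for $r=0.2$ and $r=0.3$. The other entries hold for every cap.}\label{tab:num}
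\end{table}

\section{Conclusion}\label{sec:conc}

Table~\ref{tab:sum} summarizes the baseline results. A principal who knows the default quality does not need large penalties to control false positives. She can cover the agent's cost through pay at that quality and deter bad experiments with little or no penalty. The size of the cap matters when she is confined to affine pay, or when she does not know the quality distribution.

\begin{table}[ht]\centering\small
\begin{tabular}{lccc}\toprule
 & Low default & High default & Optimistic, $\min V_S<0$\\\midrule
$1-\lmon$ & $c/(Q(\theta_s)H(\theta_s))$ & $c/(K+J(\theta_s))$ & $c/(K-G)$\\
Contract & Bonus & Bonus plus option & Option plus small stake\\
Lotteries help & Never & Iff $c>G+J(\theta_s)$ & Always\\\bottomrule
\end{tabular}
\caption{The baseline model, for any cap $r>0$.}\label{tab:sum}
\end{table}

Two questions about lotteries remain open. We have not determined their optimal guarantee under distributional uncertainty when $\eta\ge\eta^*$. Nor have we determined it in the baseline when $\theta-w(\theta)$ must be nondecreasing, a requirement that the contracts in our lottery violate at $\theta_0$.

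\appendix
\numberwithin{equation}{section}
\section{Proofs}\label{app:proofs}

\subsection{Preliminary Lemmas}

In the first two lemmas, fix a mechanism that provides a guarantee $\lambda>0$. For the lottery chosen by type $t$, let
\[
W_t(\theta)=\E\bigl[w(\theta)\,\mathbb I\{\text{type $t$ experiments under }w\}\bigr].
\]
This function is nondecreasing in $\theta$. The agent can always decline to experiment, so $u\ge0$. Type $t'$ can copy both the lottery and the experimentation decisions of type $t$, so
\begin{equation}\label{eq:IC}
u(t')\ge pq(t')W_t(t')+(1-p)q_0W_t(\theta_0)-cx(t),\quad\text{with equality if }t'=t.
\end{equation}

\begin{lemma}[Incentive constraints]\label{lem:IC}\leavevmode
\begin{enumerate}
\item[(i)] If $V_S(t)>0$, then $x(t)\ge\lambda+u(t)/V_S(t)$. Hence $u(t)\le(1-\lambda)V_S(t)$, and $x(t)=1$ if the mechanism is deterministic.
\item[(ii)] If $t\le t'$, then $u(t')\ge u(t)+p(q(t')-q(t))W_t(t)$.
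\item[(iii)] If $t\ge\theta_0$, then $Q(t)W_t(t)\ge u(t)+cx(t)$.
\item[(iv)] If $t\le\theta_0$, then $W_t(t)\le(u(\theta_0)+c)/q_0$.
\item[(v)] For every $t$, $cx(t)\le q(t)W_t(t)+\frac{1-p}{p}u(\theta_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(i) restates $xV_S-u\ge\lambda V_S$. Part~(ii) follows from \eqref{eq:IC} and $W_t(t')\ge W_t(t)$. Part~(iii) follows from the equality case and $W_t(\theta_0)\le W_t(t)$. Taking $t'=\theta_0$ gives $q_0W_t(\theta_0)\le u(\theta_0)+cx(t)$, which implies~(iv). Substituting this bound into the equality case gives
\[
0\le u(t)\le pq(t)W_t(t)+(1-p)u(\theta_0)-pcx(t),
\]
which is~(v).
\end{proof}

Under a pessimistic default, let $\xi$ and $\sigma$ be the lower limits of $x(t)$ and $u(t)/V_S(t)$ as $t\downarrow\theta_s$. Under an optimistic default, let $\xi=\liminf_{t\to-\infty}x(t)$ and $\sigma=0$. By Lemma~\ref{lem:IC}(i),
\begin{equation}\label{eq:xi}
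0\le\sigma\le1-\lambda,\qquad \xi\ge\lambda+\sigma,\qquad \xi=1\text{ for a deterministic mechanism}.
\end{equation}

\begin{lemma}[The cost of the marginal types]\label{lem:marginal}
\[
c\xi\le\begin{cases}
\sigma Q(\theta_s)H(\theta_s)&\text{under a low default},\\
\sigma\,(G+J(\theta_s))+\frac{1-p}{p}u(\theta_0)&\text{under a high default},\\
\frac{1-p}{p}u(\theta_0)&\text{under an optimistic default}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Suppose $G\ge0$. For $\theta_s<t<t'$, Lemma~\ref{lem:IC}(ii) gives $W_t(t)\le u(t')/(p(q(t')-q(t)))$. Let $t\downarrow\theta_s$, and then let $t'\downarrow\theta_s$ along a sequence on which $u/V_S\to\sigma$. By \eqref{eq:id}, $V_S(t')/(p(q(t')-q(\theta_s)))\to H(\theta_s)$. Therefore
\[
\limsup_{t\downarrow\theta_s}W_t(t)\le\sigma H(\theta_s).
\]
Under a low default, insert this in Lemma~\ref{lem:IC}(iii). Under a high default, insert it in Lemma~\ref{lem:IC}(v) and use $q(\theta_s)H(\theta_s)=G+J(\theta_s)$. If $G<0$, Lemma~\ref{lem:IC}(iv) gives $\limsup_{t\to-\infty}q(t)W_t(t)\le0$, and Lemma~\ref{lem:IC}(v) gives the claim.
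\end{proof}

\begin{lemma}[Breaking ties]\label{lem:tie}
Suppose $\theta_0>0$, and let $w^\circ$ be as in \eqref{eq:wcirc}. If $V_S(t)<0$, then $V_A(t;w^\circ)<0$. If $V_S(t)\ge0$, then $0\le V_A(t;w^\circ)\le2V_S(t)$.
\end{lemma}

\begin{proof}
We have $V_A(t;w^\circ)=\frac cK\,p\,(q(t)\max\{t,\ell\}-G)$. For $t\ge\ell$ this equals $\frac cKV_S(t)$. For $t<\ell$ we have $g(t)<q(t)\ell<0$. If $G\ge0$, both $V_S(t)$ and $V_A(t;w^\circ)$ are then negative. If $G<0$, the choice of $\ell$ gives $V_S(t)\ge-pG/2>0$, and so $0<V_A(t;w^\circ)<-pG\le2V_S(t)$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:main}}

We use the following observation: a contract provides the guarantee $1-\rho$ if $V_A<0$ wherever $V_S<0$, and $0\le V_A\le\rho V_S$ wherever $V_S\ge0$.

\begin{proof}[Proof of Theorem~\ref{thm:pess}]
Write $q_s,Q_s,H_s,J_s$ for the values at $\theta_s$.

\emph{Low default.} Here $Q_sH_s>Q_s\theta_s=pG+(1-p)q_0\theta_s\ge K$, so $\rho<c/K$. For a deterministic mechanism with guarantee $\lambda>0$, Lemma~\ref{lem:marginal} and \eqref{eq:xi} give $c\le(1-\lambda)Q_sH_s$, that is, $\lambda\le1-\rho$. Conversely, $V_A(t;w^*)=\rho H_s\,p(q(t)-q_s)$ has the sign of $t-\theta_s$. For $t\ge\theta_s$ it is at most $\rho p\int_{\theta_s}^tq'H=\rho V_S(t)$, because $H$ is increasing. This last step is LLSZ's argument for the pure bonus.

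\emph{High default.} Clearly $\rho<c/K$. By Lemma~\ref{lem:IC}(i) and \eqref{eq:VS}, every mechanism with guarantee $\lambda>0$ satisfies
\begin{equation}\label{eq:u0}
\tfrac{1-p}{p}\,u(\theta_0)\le(1-\lambda)(K-G).
\end{equation}
If it is deterministic, Lemma~\ref{lem:marginal} and \eqref{eq:xi} give $c\le(1-\lambda)(K+J_s)$, that is, $\lambda\le1-\rho$.

For the converse, let $h(\theta)=\theta+J_s/q(\theta)$. Since $h'=1-J_s/J$, the function $h$ is strictly convex, with minimum $h(\theta_s)=H_s$. Its tangent at $\theta_0$ has positive slope and crosses the level $H_s$ at a point $k\in(\theta_s,\theta_0)$. The contract in the statement is
\[
w^*(\theta)=\rho\max\{H_s,\ h(\theta_0)+h'(\theta_0)(\theta-\theta_0)\}.
\]
Thus $\rho H_s\le w^*\le\rho h$ everywhere, $w^*=\rho H_s$ on $(-\infty,\theta_s]$, and $w^*(\theta_0)=\rho h(\theta_0)$. Moreover,
\[
(1-p)q_0w^*(\theta_0)-c=\rho\bigl[(1-p)(g(\theta_0)+J_s)-K-J_s\bigr]=-\rho p(G+J_s)=-\rho pq_sH_s .
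\]
Hence $V_A(t;w^*)=p\,(q(t)w^*(t)-\rho q_sH_s)$. This is negative for $t<\theta_s$ and nonnegative for $t\ge\theta_s$. It is at most $\rho p\,(g(t)+J_s-G-J_s)=\rho V_S(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Note that $V_S=pq\psi$. Since $\psi(t)>t$, the minimizer $t_0$ exists, and $\rho<\bar\beta/\theta_0=c/(K-pG)<c/K$.

Consider a deterministic mechanism with guarantee $\lambda>0$. Lemma~\ref{lem:marginal} gives $u(\theta_0)\ge pc/(1-p)=pq_0\bar\beta$. Lemma~\ref{lem:IC}(iii), with $x(\theta_0)=1$, then gives $W_{\theta_0}(\theta_0)\ge\bar\beta$. By Lemma~\ref{lem:IC}(ii),
\[
u(t_0)\ge pq(t_0)\bar\beta=\rho V_S(t_0),
\]
so $\lambda\le1-\rho$.

For the converse, either $t_0=\theta_0$ and $\psi'(t_0)\ge0$, or $\psi'(t_0)=0$. In both cases $w^*$ is nondecreasing and $w^*(\theta_0)=\bar\beta$. Convexity of $\psi$ gives $0\le w^*\le\rho\psi^+$. Therefore
\[
V_A(t;w^*)=pq(t)w^*(t)\in[0,\ \rho V_S(t)^+]\quad\text{for all }t.
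\]
This proves part~2. For small $\varepsilon>0$, the contract $(1-\varepsilon)w^*+\varepsilon w^\circ$ is nondecreasing and is bounded below by $\varepsilon c\ell/K\ge-r$. Since $V_A$ is affine in the contract, Lemma~\ref{lem:tie} shows that it has $V_A<0$ where $V_S<0$, and $0\le V_A\le(\rho+2\varepsilon)V_S$ elsewhere. Hence $\lmon=1-\rho$.

Now suppose that $V_S(t_2)<0$ for some $t_2$. Then $t_2<\theta_0$ and $\psi(t_2)<0<\psi(\theta_0)$, so convexity gives $\psi'(\theta_0)>0$. Thus $t_0=\theta_0$, and $\rho=c/(K-G)$ by \eqref{eq:VS}.

It remains to show that the value is not attained. Choose $t_1<t_2$ with $V_S(t_1)>0$. A monotone contract $w$ with a positive guarantee has $V_A(t_1;w)\ge0>V_A(t_2;w)$. Hence $q(t_2)w(t_2)<q(t_1)w(t_1)$, which forces $w(t_1)<0$. Then $V_A(t_1;w)\ge0$ requires $w(\theta_0)>\bar\beta$. So $V_A(\theta_0;w)>q_0\bar\beta-c=\rho V_S(\theta_0)$, and $w$ does not provide the guarantee $1-\rho$.
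\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
Under a low default, the two formulas agree. Under a high default, with $h$ as in the proof of Theorem~\ref{thm:pess},
\[
Q_sH_s=p(G+J_s)+(1-p)q_0h(\theta_s)<p(G+J_s)+(1-p)q_0h(\theta_0)=K+J_s .
\]
Thus both candidates for $\laff$ are below $\lmon$. Under an optimistic default, $\laff$ is attained by a monotone contract and $\lmon$ is not, so $\laff<\lmon$. Finally, fix an optimistic instance with $\min V_S<0$, hold $K$ fixed, let $c\downarrow0$, and take $r\le\underline r$ for each $c$. Then $\laff=0$, whereas $\lmon>\kappa/K\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mech}]
\emph{Part 1.} Take a mechanism with guarantee $\lambda>0$. Under a low default, Lemma~\ref{lem:marginal}, \eqref{eq:xi}, and $Q_sH_s>c$ give
\[
c\lambda\le\sigma(Q_sH_s-c)\le(1-\lambda)(Q_sH_s-c).
\]
Under a high default with $c\le G+J_s$, the same lemma, \eqref{eq:xi}, and \eqref{eq:u0} give
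\[
c\lambda\le\sigma(G+J_s-c)+(1-\lambda)(K-G)\le(1-\lambda)(K+J_s-c).
\]
Each inequality rearranges to $\lambda\le\lmon$.

\emph{Part 2: the differential equation.} By \eqref{eq:id}, $R=p(G+J)+(1-p)q_0H$. So $R$ is strictly increasing and unbounded, and $R(\theta_0)=K+J(\theta_0)$. If $m'$ were always positive, \eqref{eq:ode} would give $R<c(1+1/m(\theta_0))$ on $[\theta_0,\infty)$, which is impossible. Hence $T$ is finite, and $m$ is positive and increasing on $[\theta_0,T]$. Also, $T=\theta_0$ if and only if $R(\theta_0)\ge K-G+c$, that is, $c\le G+J(\theta_0)$.

Let $\Lambda=1/(1+m(T))$ and $v=mV_S$. By \eqref{eq:VS} and \eqref{eq:ode},
\begin{equation}\label{eq:v}
v'=\frac{Q'}{Q}\left(v+c+\frac{cv}{V_S}\right),\qquad v(\theta_0)=\frac{pc}{1-p}.
\end{equation}

\emph{Upper bound.} Take a mechanism with guarantee $\lambda>0$. The default is either optimistic, or high with $c>G+J_s$. In both cases Lemma~\ref{lem:marginal} and $\xi\ge\lambda+\sigma$ give $u(\theta_0)\ge\lambda v(\theta_0)$. For $\theta_0\le t<t'$, Lemma~\ref{lem:IC}(i)--(iii) gives
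\[
u(t')-u(t)\ge\frac{Q(t')-Q(t)}{Q(t)}\left(u(t)+c\lambda+\frac{cu(t)}{V_S(t)}\right).
\]
Thus $u$ is nondecreasing on $[\theta_0,\infty)$, and $u'\ge(Q'/Q)(u+c\lambda+cu/V_S)$ almost everywhere. A nondecreasing function satisfies $u(t)\ge u(\theta_0)+\int_{\theta_0}^tu'$. Comparing with \eqref{eq:v}, we find that the locally bounded function $d=(\lambda v-u)^+$ satisfies
\[
d(t)\le\int_{\theta_0}^t\frac{Q'(z)}{Q(z)}\left(1+\frac{c}{V_S(z)}\right)d(z)\,dz .
\]
Gr\"onwall's inequality gives $d\equiv0$. Hence $\lambda m(T)V_S(T)\le u(T)\le(1-\lambda)V_S(T)$, that is, $\lambda\le\Lambda$.

\emph{Construction.} Offer the contract $B\,\mathbb I\{\theta\ge\theta_0\}$ with a random bonus $B$. With probability $\Lambda$, let $B=\bar\beta$. With probability $1-\Lambda=\Lambda m(T)$, let $B=c/Q(\tau)<\bar\beta$, where $\tau\in[\theta_0,T]$ satisfies $\Pr(\tau\le t)=m(t)/m(T)$ on that interval. We first show that $U_P(t)\ge\Lambda V_S(t)$ for every $t$.

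A type $t<\theta_0$ gets $(1-p)q_0B-c$ from an experiment. He experiments only when $B=\bar\beta$, and he earns no rent. So $U_P(t)=\Lambda V_S(t)$.

A type $t\ge\theta_0$ gets $Q(t)B-c$. He experiments when $B=\bar\beta$ or $\tau\le t$, so $x(t)=\Lambda(1+m(\min\{t,T\}))$. From $u(t)/Q(t)=\E(B-c/Q(t))^+$ we obtain $u(\theta_0)=\Lambda v(\theta_0)$ and
\[
\frac{u(t)}{Q(t)}=\frac{u(\theta_0)}{Q(\theta_0)}+\int_{\theta_0}^t\frac{c\,x\,Q'}{Q^2}.
\]
By \eqref{eq:v}, $(v/Q)'=c(1+m)Q'/Q^2$. On $[\theta_0,T]$ we therefore have $u=\Lambda v$ and $U_P=\Lambda(1+m)V_S-\Lambda mV_S=\Lambda V_S$.

For $t\ge T$ we have $x(t)=1$ and $u(t)=Q(t)\E B-c$, with $u(T)=(1-\Lambda)V_S(T)$. The inequality $m'(T)\le0$ says that $c\le(1-\Lambda)R(T)$. Hence
\[
\E B=\frac{u(T)+c}{Q(T)}\le(1-\Lambda)H(T).
\]
So $u'=Q'\,\E B\le(1-\Lambda)V_S'$ on $(T,\infty)$, and $U_P\ge\Lambda V_S$ there.

It remains to exclude the types with $V_S<0$, all of which lie below $\theta_0$. Replace the contract with $B=\bar\beta$ by $(1-\varepsilon)\bar\beta\,\mathbb I\{\theta\ge\theta_0\}+\varepsilon w^\circ$, which respects the cap for small $\varepsilon>0$. By Lemma~\ref{lem:tie}, these types now never experiment. Every other type behaves as before, and his rent rises by at most $2\varepsilon V_S$. The lottery therefore provides the guarantee $\Lambda-2\varepsilon$, and $\lmech=\Lambda$.

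\emph{Strict improvement.} Suppose the default is high and $c>G+J_s$. If $T=\theta_0$, then $1-\Lambda=c/(K-G+c)<c/(K+J_s)$. If $T>\theta_0$, then $m'(T)=0$, so $1-\Lambda=c/R(T)<c/R(\theta_0)<c/(K+J_s)$. Under an optimistic default, $\E B<\bar\beta$ gives
\[
(1-\Lambda)V_S(T)=Q(T)\E B-c<pq(T)\bar\beta=\frac{\bar\beta}{\psi(T)}V_S(T)\le(1-\lmon)V_S(T).
\]
In every case $\Lambda>\lmon$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:dist}}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
\emph{Preliminaries.} The function maximized in the definition of $\eta^*$ is continuous, vanishes at $-\infty$, and is positive for $\theta<-rK/c$. Where it is positive, it is strictly below $-g(\theta)$. So the maximum exists, and $0<\eta^*<\overline\eta$. The bound $q(\theta)\le q(0)e^{\theta/H(0)}$ gives $\overline\eta\le pq(0)H(0)/e<pJ(0)$. Rearranging the definition of $\eta^*$ shows that
\begin{equation}\label{eq:eta}
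y\ge\frac{\eta^*}{p}\iff q(\theta)\left(-\theta-\frac{r(K+y)}{c}\right)\le y\quad\text{for all }\theta<0 .
\end{equation}

We have $\Pi(0)=0$, and $q(0)(b'-b)\le\Pi(b')-\Pi(b)\le b'-b$ for $b\le b'$. Hence $b_\eta$ is well defined, and both $b_\eta$ and $\Pi(b_\eta)$ increase with $\eta$. The derivative of $q(\theta)(b-\theta)$ is $q'(\theta)(b-H(\theta))$, so $\Pi(b)=q(0)b$ for $b\le H(0)$. Thus $\Pi(b_\eta)=\eta/p$ for $\eta\le pJ(0)$. In particular, $\Pi(b_\eta)\ge\eta^*/p$ whenever $\eta\ge\eta^*$. From now on, write $b=b_\eta$ and $\Pi=\Pi(b_\eta)$.

\emph{The contract $w_\eta$.} Let $\eta\ge\eta^*$. The function $\max\{b,\theta+bq(0)/q(\theta)\}$ is convex and takes its minimum $b$ at zero. It is therefore nondecreasing on $[0,\infty)$, and $w_\eta$ is a monotone contract. Let $f=qw_\eta/a-g$. For $\theta\ge0$,
\[
f(\theta)=\max\{q(\theta)(b-\theta),\ q(0)b\}\in[q(0)b,\ \Pi].
\]
For $\theta<0$, $f(\theta)=q(\theta)(-\theta-r/a)^+\in[0,\Pi]$, by \eqref{eq:eta} with $y=\Pi$. Every type thus satisfies $\Pi-\eta=(1-p)q(0)b\le\int f\,d\mu\le\Pi$. Since $V_A(\mu;w_\eta)=a\,(V_S(\mu)+\int f\,d\mu-\Pi)$, we get
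\[
a\,(V_S(\mu)-\eta)\le V_A(\mu;w_\eta)\le aV_S(\mu).
\]
The agent experiments whenever $V_S\ge\eta$. Whenever he experiments, $V_S\ge0$ and $U_P\ge(1-a)V_S$. So $w_\eta$ provides the guarantee $1-a$.

\emph{A limiting contract.} Now take any mechanism with guarantee $\lambda>0$ at threshold $\eta$. A guarantee at one threshold also holds at every larger one, so we may assume $\eta>0$.

For a finitely supported type $\nu$, a number $z\ge0$, and a large integer $n$, let
\[
\nu[z,n]=(1-\gamma_n)\nu+\gamma_n\delta_n,\qquad \gamma_n=\frac{z}{g(n)-\int g\,d\nu},
\]
where $\delta_\theta$ is the point mass at $\theta$. This is a type with surplus $V_S(\nu)+z$. As $n\to\infty$, $\gamma_n\to0$ and $\gamma_ng(n)\to z$. Let $\mu_n$ be the type obtained in this way from $\nu=p\delta_{-n}+(1-p)\delta_0$ and $z=K+\eta-pg(-n)$. Then $V_S(\mu_n)=\eta$, and its weight $\gamma_n$ satisfies $\gamma_ng(n)\to K+\eta$.

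The guarantee implies $x(\mu_n)\ge\lambda$. Let $w_n$ be the average contract of type $\mu_n$, conditional on experimenting. It is a monotone contract with $V_A(\mu_n;w_n)\ge0$. Any type $\mu$ can imitate $\mu_n$, and $U_P(\mu)\ge0$. Hence
\begin{equation}\label{eq:imitate}
x(\mu_n)V_A(\mu;w_n)\le u(\mu)\le V_S(\mu)^+ .
\end{equation}
Taking $\mu=\delta_0$ and $\mu=\delta_n$, and using $w_n\ge-r$, shows that $w_n(0)$ and $w_n(n)/n$ are bounded. Pass to a subsequence on which $w_n(0)\to\beta$ and $w_n(n)/n\to\alpha\ge0$. Under $w_n$, the expected payment from the atom at $n$ in $\nu[z,n]$ tends to $\alpha z$.

Let $n\to\infty$ in $V_A(\mu_n;w_n)\ge0$, using $w_n(-n)\le w_n(0)$ and $q(-n)\to0$. This gives
\begin{equation}\label{eq:d1}
(1-p)q(0)\beta+\alpha(K+\eta)\ge c .
\end{equation}

\emph{Part 1.} Fix $\theta<0$. The types $\delta_0[K,n]$ and $(p\delta_\theta+(1-p)\delta_0)[K-pg(\theta),n]$ have zero surplus. Apply \eqref{eq:imitate} to them, use $w_n(\theta)\ge-r$, and let $n\to\infty$:
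\begin{gather}
q(0)\beta+\alpha K\le c,\label{eq:d2}\\
(1-p)q(0)\beta-prq(\theta)+\alpha(K-pg(\theta))\le c.\label{eq:d3}
\end{gather}
Eliminating $\beta$ from \eqref{eq:d1} and \eqref{eq:d2} gives $\alpha\ge c/(K+\eta/p)>0$. Subtracting \eqref{eq:d1} from \eqref{eq:d3} gives $q(\theta)(-\theta-r/\alpha)\le\eta/p$. Together these imply the right-hand side of \eqref{eq:eta} with $y=\eta/p$. So $\eta\ge\eta^*$.

\emph{Optimality in part 2.} Suppose the mechanism is deterministic. Then $x(\mu_n)=1$, and $V_A(\mu;w_n)\le u(\mu)\le(1-\lambda)V_S(\mu)$ whenever $V_S(\mu)\ge\eta$. Let $\theta^*\ge0$ attain the maximum defining $\Pi$, and let $y\ge y_0=\max\{K+\eta,g(\theta^*)\}$. Apply the last bound to $\delta_{\theta^*}[y-g(\theta^*),n]$, use $w_n(\theta^*)\ge w_n(0)$, and let $n\to\infty$:
\begin{equation}\label{eq:d4}
q(\theta^*)\beta+\alpha(y-g(\theta^*))-c\le(1-\lambda)(y-K).
\end{equation}
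Suppose, for a contradiction, that $1-\lambda<a$. Letting $y\to\infty$ in \eqref{eq:d4} gives $\alpha<a$. The definitions of $a$ and $b$ give $(1-p)q(0)ab+a(K+\eta)=c$. Subtracting this from \eqref{eq:d1} yields
\[
(1-p)q(0)(\beta-ab)\ge(a-\alpha)(K+\eta)>0 .
\]
Since $q(\theta^*)\ge(1-p)q(0)$ and $y_0-g(\theta^*)\le K+\eta$, it follows that $q(\theta^*)(\beta-ab)\ge(a-\alpha)(y_0-g(\theta^*))$. At $y=y_0$, the left-hand side of \eqref{eq:d4} is therefore at least
\[
a\bigl(q(\theta^*)b+y_0-g(\theta^*)\bigr)-c=a(\Pi+y_0)-c=a(y_0-K).
\]
As $y_0-K\ge\eta>0$, \eqref{eq:d4} gives $a\le1-\lambda$, a contradiction. Hence $\lambda\le1-a$.
\end{proof}

\end{document}
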